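# A Short Proof for the Degrees of Freedom of MIMO Interference Channels without State Information at Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Zhu and Guo on the degree-of-freedom (DoF) region of the two-user MIMO interference channel with isotropic block fading known only to the receivers. The converse rests on two elementary facts about a fixed code. Adding rows to an observation matrix yields at most one DoF per unit of added rank, and the information in a uniformly random subspace is concave in its dimension. One computation then covers every antenna configuration and every coherence time, with no moment condition on the small singular values. The same argument shows that a rank condition used tacitly in the original achievability proof is necessary as well as sufficient.

## I. Introduction

A transmitter with several antennas can steer interference away from an unintended receiver if it knows the channel. When the fading is too fast for feedback, only the receivers have channel state information, and the DoF region measures what is lost at high signal-to-noise ratio (SNR). For two users with isotropic fading, this region was determined by Zhu and Guo [1].

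This paper gives a simpler proof of their theorem. Section II sets up the model. The result is stated as Theorem 1 in Section III, along with its achievability proof. The converse occupies Section IV, and its two lemmas are proved in the Appendix.

The first general outer bound was obtained by Huang *et al.* [2], Vaze and Varanasi [3], and Zhu and Guo [4], and was later rederived by Rassouli *et al.* [5]. With $M_j$ transmit and $N_j$ receive antennas for user $j$, it is loose when $M_1<N_1<\min(M_2,N_2)$. The proof in [1] that closes this gap replaces one input by a Gaussian input, compares channels with different singular values, and derives two further inequalities from the relation between mutual information and estimation error. It then treats the antenna configurations in two groups.

The closest work, and the simplest earlier proof known to us, is the interference localization argument of Vaze and Varanasi [6], which avoids the Gaussian replacement. It addresses the case $M_1<N_1<\min(M_2,N_2)$ with unit coherence time and relies on the older bound otherwise. It imports the singular value decomposition lemma of [1], first treats links with unit singular values, and then extends to general isotropic fading.

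Several ideas below come from these works. Splitting the space of the weaker receiver along its desired signal appears in [1], [6]. Rotating a link by a uniform unitary matrix appears in [1]. The concavity argument is the statistical equivalence of outputs used in [2], [3], a form of Han's inequality [7]. For fixed matrices, Wang *et al.* [8] show that the DoF of a noisy linear observation depends only on the observed subspace.

The simplification here is that a single inequality, Lemma 1, does all the analytic work. It follows from data processing against a Gaussian reference law, a device familiar from duality bounds [9]. It removes the Gaussian replacement, the estimation theory, the separate treatment of singular values, and the case distinctions.

For example, let $(M_1,N_1,M_2,N_2)=(1,2,3,4)$, and let $f(k)$ be the information about user 2, measured in DoF, that is seen along $k$ random directions. The whole converse then reads
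$$d_1\le 1-[f(2)-f(1)],\qquad d_2\le f(3)\le 1+2[f(2)-f(1)].$$
Hence $2d_1+d_2\le3$, which excludes the pair $(1,1.5)$ allowed by [2]–[5].

## II. Channel Model

Transmitter $t$ has $M_t$ antennas and receiver $r$ has $N_r$ antennas, where $r,t\in\{1,2\}$. At time $i$, the receivers observe
$$
\begin{aligned}
y[i]&=H_{11}[i]w[i]+H_{12}[i]x[i]+u_1[i],\\
z[i]&=H_{21}[i]w[i]+H_{22}[i]x[i]+u_2[i].
\end{aligned}\tag{1}
$$
The noise $u_r[i]\sim\mathcal{CN}(0,I)$ is independent over time, and independent of the inputs and the fading. The codewords $w^n=(w[1],\dots,w[n])$ and $x^n$ depend only on the respective messages, which are independent and uniform. Each codeword has energy at most $n\gamma$.

Receiver $r$ knows $H_r=[H_{r1},H_{r2}]$. All links are constant on common blocks of $T$ time slots and are i.i.d. from block to block. Each $H_{rt}$ has full rank almost surely, satisfies $\mathbb E\|H_{rt}\|^2<\infty$, and is isotropic.

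**Definition 1.** A random matrix $A$ is *isotropic* if its law is unchanged by right multiplication by any fixed unitary matrix.

Isotropy is understood to allow each link to be rotated on its own: $(H_{r1}U,H_{r2}U')$ has the law of $(H_{r1},H_{r2})$ for all unitary $U,U'$. This is how the hypothesis is used in [1, Sec. IV-A]. It holds in particular for independent isotropic links, as assumed in [6].

A rate pair is achievable if codes of those rates exist with average error probability tending to zero as $n\to\infty$. The DoF region $\mathcal D$ is the set of limits, as $\gamma\to\infty$, of $(R_1(\gamma),R_2(\gamma))/\log\gamma$ over achievable pairs. Logarithms are to base 2.

## III. The Main Theorem and Achievability Proof

By symmetry, we assume $N_1\le N_2$. Put $m=\min(M_1,N_1)$, $K_r=\min(M_2,N_r)$, and
$$L=\min(M_1+M_2,N_1)-m=\min(M_2,N_1-m),\qquad \mu=\frac{K_1-L}{K_2-L},$$
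where $0/0=1$. Note that $0\le L\le K_1\le K_2\le M_2$. For a random matrix $A$, write $\rho(A)=\mathbb E[\operatorname{rank}A]$.

**Theorem 1.** *For every coherence time $T$, all pairs in $\mathcal D$ satisfy*
$$0\le d_j\le\min(M_j,N_j),\quad j=1,2,\tag{2a}$$
$$d_1+\mu(d_2-L)\le m.\tag{2b}$$
*The region $\mathcal D$ equals the region (2) if and only if*
$$\rho(H_r)\ge\min(M_1+M_2,N_1),\quad r=1,2.\tag{3}$$

Region (2) is that of [1, Theorem 1]. Condition (3) is not stated there, but it is used when the DoF of the multiaccess channels are evaluated. It is automatic if $\max(M_1,M_2)\ge N_1$, or if $H_1$ and $H_2$ have full rank almost surely, as in Rayleigh fading.

The condition cannot be omitted altogether. Take $M_1=M_2=1$, $N_1=N_2=2$, and $H_{rt}=(g_{rt},0)^{\mathsf T}$ with independent $g_{rt}\sim\mathcal{CN}(0,1)$. This is in effect a single-antenna channel with one DoF in total, although (2) contains $(1,1)$. Theorem 1 therefore gives the converse of [1] without (3), and gives the equality in every case in which it is true.

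Both parts of the proof use the following estimate, valid whenever $\mathbb E\|A\|^2<\infty$:
$$\mathbb E\log\det(I+\gamma AA^\dagger)=\rho(A)\log\gamma+o(\log\gamma).\tag{4}$$
Indeed, for each eigenvalue $\lambda$ of $AA^\dagger$, the ratio $\log(1+\gamma\lambda)/\log\gamma$ tends to $\mathbf 1\{\lambda>0\}$. For $\gamma\ge2$ it is at most $1+\log(1+\lambda)$, which is integrable, so dominated convergence applies.

Achievability under (3) uses the scheme of [1]. Draw independent Gaussian codebooks with variance $\gamma'=\gamma/(M_1+M_2)$ per antenna. A vanishing fraction of the codewords violate the energy constraint, and these are replaced by zero. Let each receiver decode both messages, treating a block as one use of a memoryless channel.

Write $C(A)=\mathbb E\log\det(I+\gamma'AA^\dagger)$. By the multiaccess coding theorem [10], the error probability at receiver $r$, averaged over the codebooks, vanishes if
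$$R_1<C(H_{r1}),\qquad R_2<C(H_{r2}),\qquad R_1+R_2<C(H_r).$$
The same ensemble serves both receivers. By (3) and (4), $\mathcal D$ thus contains all nonnegative pairs with
$$d_1\le m,\qquad d_2\le K_1,\qquad d_1+d_2\le m+L.\tag{5}$$

There are two cases.

a) If $M_2\le N_1$, then $K_1=K_2$ and $\mu=1$, so (5) is the region (2).

b) If $M_2>N_1$, then $K_1=m+L$, so (2) is the convex hull of $(0,0)$, $(m,0)$, $(m,L)$ and $(0,K_2)$. The first three points satisfy (5). The last is reached by silencing user 1, and time sharing gives the rest.

## IV. Proof of the Converse of Theorem 1

### A. Observations of a Fixed Code

Fix $\gamma$ and a code of length $n$. Let $s[i]$ be $w[i]$ stacked on $x[i]$, so that $\sum_i\|s[i]\|^2\le2n\gamma$.

Let $A$ be a random matrix with $M_1+M_2$ columns and $\mathbb E\|A\|^2<\infty$, whose law depends neither on $\gamma$ nor on the code. Form $A[1],\dots,A[n]$ by drawing one independent copy of $A$ per coherence block, independently of the messages. With independent white noise $u[i]\sim\mathcal{CN}(0,I)$, define
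$$y_A[i]=A[i]s[i]+u[i],\qquad F(A)=\frac1n\,\mathcal I(s^n;y_A^n\mid A^n).$$
A matrix $A$ with only $M_2$ columns is identified with $[0,A]$, so that it observes user 2 alone.

For the given code, $F(A)$ depends only on the law of $A$. It is unchanged by conditioning on further fading variables, as long as all the fading is independent of the messages and the noise. Every $o(\log\gamma)$ term below is **uniform in $n$ and in the code**.

### B. Preliminary Results

The first lemma, proved in Appendix A, does not involve isotropy.

**Lemma 1.** *Let $A$ and $B$ be jointly distributed matrices as above, and let $G=\begin{bmatrix}A\\B\end{bmatrix}$. Then*
$$F(A)\le F(B)+[\rho(G)-\rho(B)]\log\gamma+o(\log\gamma).$$

In particular, if the row space of $A$ is almost surely contained in that of $B$, then
$$F(A)\le F(B)+o(\log\gamma).\tag{6}$$
Taking $B=0$ instead gives
$$F(A)\le\rho(A)\log\gamma+o(\log\gamma).\tag{7}$$

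Let $Q$ be uniformly (Haar) distributed on the $M_2\times M_2$ unitary matrices, and let $Q_k$ consist of its first $k$ rows. Put $f(k)=F(Q_k)$ and $f(0)=0$. The second lemma is proved in Appendix B.

**Lemma 2.**

1. *The function $f$ is nondecreasing and concave on $\{0,\dots,M_2\}$.*
2. *Let $A$ be isotropic with $M_2$ columns, and let $0\le k\le M_2$. If $\operatorname{rank}A\le k$ almost surely, then $F(A)\le f(k)+o(\log\gamma)$. If $\operatorname{rank}A\ge k$ almost surely, then $f(k)\le F(A)+o(\log\gamma)$.*

### C. Proof of the Outer Bound

Let $(R_1,R_2)$ be achievable. Fano's inequality, the chain rule, and the independence of $w^n$ and $x^n$ give
$$R_1-\epsilon_n\le\tfrac1n\mathcal I(w^n,x^n;y^n|H_1^n)-\tfrac1n\mathcal I(x^n;y^n|w^n,H_1^n)=F(H_1)-F(H_{12}),\tag{8}$$
$$R_2-\epsilon_n\le\tfrac1n\mathcal I(x^n;z^n|w^n,H_2^n)=F(H_{22}),\tag{9}$$
where $\epsilon_n\to0$ as $n\to\infty$.

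Let $\Pi$ be the orthogonal projection whose kernel is the column space of $H_{11}$. Then $\Pi H_1=[0,\Pi H_{12}]$. Stacking $H_1$ on $\Pi H_1$ gives a matrix of the same rank as $H_1$. This rank exceeds that of $\Pi H_1$ by at most $\dim\ker\Pi=m$. By Lemma 1,
$$F(H_1)\le F(\Pi H_{12})+m\log\gamma+o(\log\gamma).\tag{10}$$

Since $\Pi$ is a function of $H_{11}$, the matrix $\Pi H_{12}$ is isotropic. Its rank is at most $\min(M_2,N_1-m)=L$. The matrices $H_{12}$ and $H_{22}$ are isotropic with ranks $K_1$ and $K_2$. Apply part 2 of Lemma 2 to these three matrices in (8)–(10). Since $f(L)\le L\log\gamma+o(\log\gamma)$ by (7), we obtain
$$R_1-\epsilon_n\le m\log\gamma-[f(K_1)-f(L)]+o(\log\gamma),\tag{11}$$
$$R_2-\epsilon_n\le L\log\gamma+[f(K_2)-f(L)]+o(\log\gamma).\tag{12}$$

Because $L\le K_1\le K_2$, concavity gives
$$f(K_1)-f(L)\ge\mu\,[f(K_2)-f(L)],$$
with both sides zero if $K_2=L$. Adding $\mu$ times (12) to (11) and letting $n\to\infty$ therefore yields
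$$R_1+\mu R_2\le(m+\mu L)\log\gamma+o(\log\gamma),$$
which proves (2b).

Finally, $d_1\le m$ follows from (11) because $f$ is nondecreasing, and $d_2\le K_2$ follows from (9) and (7). This proves (2a).

### D. Necessity of the Rank Condition

Suppose that (3) fails. Then $M_1,M_2<N_1\le N_2$, so all four links have full column rank. In particular, $H_{12}$ and $H_{22}$ have the same row space. Adding (8) and (9) and using (6) and (7) gives $d_1+d_2\le\rho(H_1)$. Exchanging the users gives $d_1+d_2\le\rho(H_2)$.

One of these two bounds is smaller than $m+L$. Hence the pair $(m,L)$, which satisfies (2), is not in $\mathcal D$. This completes the proof of Theorem 1. ∎

## V. Concluding Remarks

The outer bound compares one concave function at three dimensions. Receiver 2 sees $K_2$ dimensions of user 2. Receiver 1 sees $K_1$ of them, and at most $L$ remain once its desired signal is projected away.

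The coherence time enters only through the definition of $F$. What matters is that $\Pi H_{12}$, $H_{12}$ and $H_{22}$ are constant on the same blocks, so that the same $f$ describes all three. This fails if $H_{11}$ varies faster than $H_{12}$, in agreement with the blind alignment scheme of [11], which achieves $(1,1.5)$ in the example of Section I.

## Appendix

### A. Proof of Lemma 1

Let $A$ have $N$ rows, and put $\Sigma[i]=I+\gamma A[i]A[i]^\dagger$. Given $A^n$, consider the relative entropy of the law of $y_A^n$ with respect to the reference law $\prod_i\mathcal{CN}(0,\Sigma[i])$. Let $nD(A)$ be its average over $A^n$. Since $h(y_A^n|A^n)=nF(A)+nN\log(\pi e)$, writing out the Gaussian density gives
$$D(A)=\mathbb E\log\det(I+\gamma AA^\dagger)-F(A)+(\theta-N)\log e,$$
where
$$\theta=\frac1n\sum_{i=1}^n\mathbb E\big[y_A[i]^\dagger\Sigma[i]^{-1}y_A[i]\big].$$

We have $\Sigma[i]^{-1}\preceq I$ and $A[i]^\dagger\Sigma[i]^{-1}A[i]\preceq I/\gamma$. The noise has zero mean and is independent of the signal and the fading, so
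$$0\le\theta\le N+\frac1{n\gamma}\sum_{i=1}^n\mathbb E\|s[i]\|^2\le N+2.$$
By (4), it follows that, uniformly in $n$ and in the code,
$$F(A)+D(A)=\rho(A)\log\gamma+o(\log\gamma).\tag{13}$$
The same identity holds for $B$ and $G$.

Now $y_G^n$ consists of $y_A^n$ and $y_B^n$. Discarding $y_B^n$ cannot increase mutual information, so $F(A)\le F(G)$. Discarding $y_A^n$ turns the reference law for $G$ into the reference law for $B$, and it cannot increase relative entropy, so $D(B)\le D(G)$. By (13),
$$F(A)\le F(G)\le F(B)+[\rho(G)-\rho(B)]\log\gamma+o(\log\gamma).\qquad∎$$

### B. Proof of Lemma 2

*Part 1.* Let $v_k$ be the sequence of $k$-th coordinates of $y_Q[1],\dots,y_Q[n]$. By the chain rule,
$$
\begin{aligned}
n[f(k)-f(k-1)]&=\mathcal I(s^n;v_k\mid v_1,\dots,v_{k-1},Q^n)\\
&=h(v_k\mid v_1,\dots,v_{k-1},Q^n)-n\log(\pi e).
\end{aligned}
$$
The first line shows that the increments of $f$ are nonnegative.

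Applying one fixed permutation to the rows of every $Q[i]$ and to the entries of every noise vector preserves their joint law with $s^n$. Since conditioning does not increase entropy,
$$h(v_{k+1}|v_1,\dots,v_k,Q^n)\le h(v_{k+1}|v_2,\dots,v_k,Q^n)=h(v_k|v_1,\dots,v_{k-1},Q^n).$$
Thus the increments are nonincreasing.

*Part 2.* Apply the Gram–Schmidt procedure to the rows of $A$ followed by the standard basis. This gives a unitary matrix $V$, determined by $A$, whose first $\operatorname{rank}A$ rows span the row space of $A$.

Take $Q$ independent of $A$. Then $AQ$ has the law of $A$ by isotropy, and $VQ$ has the law of $Q$ by Haar invariance. Hence $F(AQ)=F(A)$ and $F((VQ)_k)=f(k)$.

The first $\operatorname{rank}A$ rows of $VQ$ span the row space of $AQ$. This space is therefore contained in the row space of $(VQ)_k$ if $\operatorname{rank}A\le k$, and contains it if $\operatorname{rank}A\ge k$. Both claims now follow from (6). ∎
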